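# Tight Communication Bounds for Asynchronous Federated Linear Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how often $M$ agents must contact a central server to solve a common $d$-dimensional linear contextual bandit with near-optimal regret $\tilde O(d\sqrt T)$, when an adversary decides which agent is active and only the active agent can communicate. He, Wang, Min, and Gu (NeurIPS, 2022) showed that $\tilde O(dM^2)$ contacts suffice and that $\tilde\Omega(M)$ are necessary, and left the gap open. We close it. For horizons $T\ge d^2M^2$, the answer is
$$\tilde\Theta\big(M\min\{M,d\}+M^2/d\big).$$

The answer becomes $\tilde\Theta(M^2)$, with no dependence on $d$, for deterministic protocols. It becomes $\tilde\Theta(M\min\{M,d\})$ for oblivious adversaries. In all three settings we also determine the optimal regret as a function of the number of contacts, up to logarithmic factors in both quantities.

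Our main lower bound comes from an adversary that suspends agents while they hold unreported evidence. The matching randomized protocol uploads at unpredictable times and tests parameters on short windows preceding the uploads. We analyze these tests by a change of measure on a Gaussian perturbation of the history.

## 1 Introduction

In many applications of online learning, the data are collected by devices that are available only intermittently. The devices gain from pooling their observations, but connections to a server are expensive, and the server cannot reach a device that is offline. It is therefore natural to ask how few connections suffice to learn as well as one agent that sees all the data.

For linear contextual bandits, a single agent can achieve regret $\tilde O(d\sqrt T)$, and this is optimal [DHK08, APS11]. The protocol of [WHCW20] achieves the same rate with $M$ agents whom the server may synchronize at will. Asynchronous uploads were considered in [LW22]. The fully asynchronous model, in which each agent decides alone when to communicate, was introduced by [HWMG22]. Their algorithm FedLinUCB makes $O(dM^2\log T)$ contacts. The factor $dM^2$ reappears in later work on finite action sets [FZTS23] and linear Markov decision processes [MHWG23].

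The known lower bounds are linear in $M$. A bound of $\Omega(M/\log(T/M))$ is proved in [HWMG22], whose Section 7 poses the problem of closing the remaining gap. By [MHWG23, Theorem 5.5 and Remark 5.7], $o(dM)$ contacts force regret $\Omega(\sqrt{dMT})$, which excludes near-optimal regret when $M$ is much larger than $d$.

**Our setup.** We work in the model of [HWMG22].

**Definition 1.1 (Asynchronous Federated Linear Bandit).** There are $M$ agents, a server, and an unknown $\theta^*\in\mathbb R^d$ with $\|\theta^*\|_2\le1$. In each round $t\in[T]$, an adversary activates at most one agent and gives her a compact subset $\mathcal A_t$ of the unit ball. She plays $x_t\in\mathcal A_t$ and observes $r_t=\langle\theta^*,x_t\rangle+\eta_t$, where $\eta_t$ is $1$-sub-Gaussian conditionally on everything before it. During her round she may *contact* the server, sending one message and receiving one reply, both of any length. There is no other communication. The *regret* is $\sum_t\max_{x\in\mathcal A_t}\langle\theta^*,x-x_t\rangle$.

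**Definition 1.2 (Adversaries).** An *oblivious* adversary fixes the active agents and action sets in advance. An *adaptive* adversary chooses them round by round, knowing $\theta^*$ and the whole past, including all coins tossed so far. Future coins are independent of the past.

### 1.1 Our Contributions

Table 1 summarizes our bounds.

| Adversary | Protocol | Reference | Contacts for regret $\tilde O(d\sqrt T)$ |
|---|---|---|---|
| Adaptive | Deterministic | [HWMG22] | $\tilde O(dM^2)$ |
| Adaptive | Any | [HWMG22, MHWG23] | $\tilde\Omega(M)$, and $\Omega(dM)$ if $M\gg d$ |
| Adaptive | Any | This paper | $\tilde\Theta(M\min\{M,d\}+M^2/d)$ |
| Adaptive | Deterministic | This paper | $\tilde\Theta(M^2)$ |
| Oblivious | Any | This paper | $\tilde\Theta(M\min\{M,d\})$ |

*Table 1: The number of contacts needed for near-optimal regret.*

**General Setup.** We assume throughout that $T\ge\max\{2,d^2M^2\}$. We write $\ell=\log(2MT)$, and tildes hide powers of $\ell$.

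Let $R(C)$ be the minimax expected regret against adaptive adversaries, over protocols that make at most $C$ contacts in expectation on every instance. Define $R_{\rm det}(C)$ by allowing only deterministic protocols, and $R_{\rm obl}(C)$ by allowing only oblivious adversaries. Thus $R_{\rm obl}\le R\le R_{\rm det}$.

**Theorem 1.3 (Communication Complexity of Near-Optimal Regret).** *Regret $\tilde O(d\sqrt T)$ is attainable with*
$$\tilde O\big(M\min\{M,d\}+M^2/d\big)\ \text{ contacts.}$$
*A deterministic protocol attains it with $M^2$ contacts, and against oblivious adversaries $\tilde O(M\min\{M,d\})$ contacts suffice.*

*Conversely, let $1\le K\le c\sqrt M$ for a small absolute constant $c$. Regret $Kd\sqrt T$ requires $\Omega(K^{-4}(M\min\{M,d\}+M^2/d))$ contacts. It requires $\Omega(K^{-2}M^2)$ contacts for deterministic protocols, and $\Omega(K^{-2}M\min\{M,d\})$ contacts even against oblivious adversaries.*

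Some restriction on $K$ is needed, since agents who never communicate achieve regret $\tilde O(d\sqrt{MT})$. Theorem 1.3 follows from the tradeoffs below.

#### 1.1.1 Deterministic Protocols

Our first protocol removes the factor $d$ from the bound of [HWMG22].

**Theorem 1.4 (Deterministic Upper Bound).** *For every $C>0$,*
$$R_{\rm det}(C)=O\big(d\,\ell^{3/2}\sqrt T\cdot\min\{\sqrt M,\ 1+M/\sqrt C\}\big).$$

#### 1.1.2 Oblivious Adversaries and Randomized Protocols

When $M$ is large, $M^2$ far exceeds the known lower bounds. *Can fewer contacts suffice?* They can if the adversary is oblivious, and to a lesser extent if the protocol is randomized.

**Theorem 1.5 (Oblivious Upper Bound).** *If $C\ge12Md\ell$, then $R_{\rm obl}(C)=O(d\ell\sqrt T)$.*

**Theorem 1.6 (Randomized Upper Bound).** *If $C\ge c'Md\ell^4$ for a large absolute constant $c'$, then*
$$R(C)=\tilde O\Big(d\sqrt T\,\Big(1+\Big(\frac{M^2}{dC}\Big)^{1/4}\Big)\Big).$$

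#### 1.1.3 Lower Bounds

**Theorem 1.7 (Oblivious Lower Bound).** *For every $C$ we have $R_{\rm obl}(C)=\Omega(d\sqrt T)$. For $C\le Md/8$,*
$$R_{\rm obl}(C)=\Omega\big(d\sqrt T\cdot\min\{\sqrt M,\ M/\sqrt C\}\big).$$

At $C=Md/8$ this recovers the bound of [MHWG23]. Our main lower bound shows that a term quadratic in $M$ is unavoidable, even for two-armed bandits (the case $d=1$).

**Theorem 1.8 (Adaptive Lower Bounds).** *For every $C$,*
$$R_{\rm det}(C)=\Omega\Big(d\sqrt T\cdot\frac{M}{\sqrt{C+Md}}\Big),\qquad R(C)=\Omega\Big(d\sqrt T\cdot\Big(\frac{M^2}{d(C+Md)}\Big)^{1/4}\Big).$$

So Theorem 1.4 is tight for deterministic protocols at every budget, and for all protocols when $C\le Md/8$. Theorems 1.5 and 1.6 are tight throughout their ranges.

**Remark 1.9.** Definition 1.1 permits idle rounds, and our lower bounds let agents see the round number. Idle rounds serve only to prevent an agent from deducing from the clock how often others were active. If agents do not see the round number, as in FedLinUCB and our protocols, the idle rounds can be deleted and rounds with $\mathcal A_t=\{0\}$ appended at the end.

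### 1.2 Technical Overview

#### 1.2.1 Lower Bounds

Few contacts cause two problems. The first is staleness: an agent who faces new directions without contacting the server must learn them alone. This gives Theorem 1.7, and it stops mattering at about $Md$ contacts.

The second is selection. An adaptive adversary can suspend an agent whose unreported observations favor the truth, so that the server receives a biased sample. Against a deterministic protocol, she waits until an upload is imminent and performs rejection sampling. Against a randomized protocol she cannot foresee uploads. She instead suspends the agent with small probability whenever the evidence for the truth grows by a fixed step. This keeps the likelihood ratio close to one at every possible upload time.

Selective activation has been used against cooperative online learners [CCM20], and in [CSS25] to bias the distributed counter of [HYZ12].

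#### 1.2.2 Deterministic Protocols

As in [APS11, WHCW20, HWMG22], a determinant triggers the uploads. As in [HWMG22], we write the noise at the server as the total noise minus the unreported noise. The new feature is that each agent discounts the server's data by a factor of $M$ before adding her own. One potential then controls both contacts and regret, and the unreported noise is bounded without a factor of $d$.

#### 1.2.3 Randomized Protocols

An agent cuts her history into short windows and decides whether to upload only after a window has ended. Suspending her then hides just one window from an importance-weighted estimate. We sample a window in proportion to its total leverage, that is, its block leverage score. Sampling blocks by these scores, with the scores handled one dyadic scale at a time, was used for distributed regression in [GLP+24].

Short windows reduce bias but discard data. We therefore use them only to detect errors that are large relative to leverage, and show that such errors form a class of low complexity. The actions are adaptive, so we cannot cover this class by a net chosen in advance. We instead use a PAC-Bayesian argument [Cat07], with a prior that perturbs past rewards as in ensemble sampling [LV17].

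### 1.3 Notation and Preliminaries

We write $\|x\|_A^2=x^\top Ax$ and $D=d\log(1+T)$, so $1\le D\le d\ell$. A quantity attached to round $t$ is *predictable* if it is determined before $\eta_t$ is drawn.

**Fact 1.10 ([APS11, Theorem 1]).** *Let $z_t$ be predictable vectors, let $W\succ0$ be fixed, and put $W_t=W+\sum_{s\le t}z_sz_s^\top$. With probability at least $1-\delta$, for all $t$,*
$$\Big\|\sum_{s\le t}\eta_sz_s\Big\|^2_{W_t^{-1}}\le\log\frac{\det W_t}{\det W}+2\log\frac1\delta .$$

**Fact 1.11 (Donsker–Varadhan; see [Cat07]).** *For probability measures $\pi,\pi_0$ and bounded $G$, we have $\mathbb E_\pi G\le \mathrm{KL}(\pi\|\pi_0)+\log\mathbb E_{\pi_0}e^G$.*

**Optimism.** Suppose $\|\hat\theta-\theta^*\|_A\le\beta$ and $x_t$ maximizes $\langle\hat\theta,x\rangle+\beta\|x\|_{A^{-1}}$ over $\mathcal A_t$. Then round $t$ has regret at most $\min\{2,2\beta\|x_t\|_{A^{-1}}\}$. Ties are broken by a fixed rule. Events of probability $O(1/T)$ add $O(1)$ to the expected regret.

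**Blocks.** In all our protocols, contacts occur at the end of a round and upload all the agent's unreported rounds. The reply includes $V=I+\sum x_sx_s^\top$, summed over uploaded rounds. Note that $0\le\log\det V\le D$.

An agent's contacts cut her rounds into *blocks*. All of them are *uploaded*, except possibly a last one that is *pending*. For a block or a prefix of one, let $V_0$ be the copy of $V$ that the agent holds during it (initially $I$), and put
$$P=\sum x_sx_s^\top,\qquad S=\sum\eta_sx_s,\qquad \Phi=\log\frac{\det(V_0+MP)}{\det V_0}.$$
We always have $V_0\preceq V$.

**Lemma 1.12 (Potential).** *Whatever the contact times, the sum of $\Phi$ over uploaded blocks is at most $2MD$.*

*Proof.* Let $V$ and $V^+=V+P$ be the server's matrix just before and after an upload. Using $V_0\preceq V$ and $1+My\le(1+y)^M$ for $y\ge0$,
$$\Phi\le\log\frac{\det(V+MP)}{\det V}+\log\frac{\det V}{\det V_0}\le M\log\frac{\det V^+}{\det V}+\log\frac{\det V^+}{\det V_0}.$$
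The first terms telescope over all uploads to at most $MD$. The second terms telescope for each agent to at most $D$, because her next $V_0$ is $V^+$. ∎

## 2 Deterministic Protocols

In this section we prove Theorem 1.4.

### 2.1 Details of Our Algorithm

> **Algorithm 1: Optimism with discounted server data**
>
> **Input.** A threshold $k>0$ and a radius $\beta$.
>
> **State.** The server holds $V$ and $b=\sum r_sx_s$ over uploaded rounds. Each agent holds her last download $(V_0,b_0)$, initially $(I,0)$. She also holds $P$ and $p=\sum r_sx_s$ for her pending block.
>
> **When active, an agent does the following.**
> 1. Set $A=V_0/M+P$ and $\hat\theta=A^{-1}(b_0/M+p)$.
> 2. Play a maximizer of $\langle\hat\theta,x\rangle+\beta\|x\|_{A^{-1}}$, and update $P$ and $p$.
> 3. If now $\Phi>k$, upload $(P,p)$, download $(V,b)$, and start a new block.

### 2.2 Bounding the Noise

Put $\gamma=\sqrt{18k\ell}$. If $\Phi\le k<1$, then
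$$M\operatorname{tr}(V_0^{-1}P)\le\det(I+MV_0^{-1}P)-1\le2k,\qquad\text{so}\qquad P\preceq 2kV_0/M.\tag{2.1}$$

**Lemma 2.1 (Noise in a Block).** *With probability at least $1-1/T$, we have $\|S\|_{(V_0/M+P)^{-1}}\le\gamma$ for every block prefix with $\Phi\le k$. If $k\ge1$, the bound holds for all prefixes, including complete blocks.*

*Proof.* For each round in which a block might start, condition on the past and apply Fact 1.10 to the rounds of that block, with $\delta=T^{-2}$.

If $k\ge1$, take $W=V_0/M$. One round increases $\Phi$ by at most $\log(1+M)\le\ell$, so every prefix has $\Phi\le k+\ell$. The squared norm is therefore at most $k+5\ell\le\gamma^2$.

If $k<1$, take $W=kV_0/M$. By (2.1), the log-determinant term is at most $2$, and $W+P\preceq3kV_0/M$. The squared norm is therefore at most $3k(2+4\ell)\le\gamma^2$. ∎

**Lemma 2.2 (Noise at the Server).** *Let $S_{\rm up}=\sum\eta_sx_s$ over uploaded rounds. With probability at least $1-2/T$, at the end of every round,*
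$$\|S_{\rm up}\|_{V^{-1}}=O\big(\sqrt{d\ell}+\gamma\sqrt M\big).$$

*Proof.* Fix a unit vector $u$ and a power of two $\sigma\in[1,2\sqrt{1+T}]$. If $k<1$, call every round *counted*. If $k\ge1$, call round $s$ counted if the sum of $\langle u,x_j\rangle^2$ over the rounds $j\le s$ of its block is at most $\sigma^2/M$. Being counted is predictable, and the counted rounds of a block form a prefix.

Let $X=\sum\eta_s\langle u,x_s\rangle$ and $Q=\sum\langle u,x_s\rangle^2$ over the counted rounds so far. Let $\mathcal N$ be a $\frac1{4\sqrt{1+T}}$-net of the unit sphere with $\log|\mathcal N|=O(d\ell)$. By Fact 1.10 with $W=\sigma^2$ and a union bound, with probability $1-1/T$,
$$X^2\le(\sigma^2+Q)\big(\log(1+Q/\sigma^2)+O(d\ell)\big)$$
at all times, for all $\sigma$ and all $u\in\mathcal N$. Assume this event and that of Lemma 2.1.

Fix a time and $u\in\mathcal N$, and choose $\sigma$ with $\|u\|_V\le\sigma<2\|u\|_V$. The counted prefix of a pending block has $\|u\|_P^2\le2\sigma^2/M$, by definition if $k\ge1$ and by (2.1) otherwise. Hence $Q\le3\sigma^2$ and $|X|=O(\sigma\sqrt{d\ell})$.

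Call an uploaded block *heavy* if it has an uncounted round. This requires $k\ge1$ and $\|u\|_P^2>\sigma^2/M$, so there are at most $M$ heavy blocks. To obtain $\langle u,S_{\rm up}\rangle$ from $X$, subtract the counted prefixes of the pending and heavy blocks, and add the complete heavy blocks. By Lemma 2.1, each of these terms is at most $\gamma\|u\|_{V_0/M+P}$ in absolute value.

- There are at most $2M$ prefixes, each contributing at most $\gamma\sigma\sqrt{3/M}$.
- A complete heavy block contributes at most $\sqrt2\gamma\|u\|_P$. By Cauchy–Schwarz these sum to at most $\gamma\sigma\sqrt{2M}$.

Thus $\langle u,S_{\rm up}\rangle\le B\|u\|_V$ on $\mathcal N$, with $B=O(\sqrt{d\ell}+\gamma\sqrt M)$.

Since $I\preceq V\preceq(1+T)I$, every unit $u$ has some $u'\in\mathcal N$ with $\|u-u'\|_V\le\|u\|_V/4$. So $B^*=\|S_{\rm up}\|_{V^{-1}}$ satisfies $B^*\le\frac54B+\frac14B^*$, which proves the lemma. ∎

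### 2.3 Proof of Main Result on Deterministic Protocols

*Proof of Theorem 1.4.* If $C<M$, let each agent run the algorithm of [APS11] alone. The total regret is $O(d\ell\sqrt{MT})$.

If $C\ge M$, run Algorithm 1 with $k=2MD/C\le2D$.

**Communication.** Every uploaded block has $\Phi>k$. By Lemma 1.12 there are at most $C$ contacts.

**Regret.** Let $S_0$ be the value of $S_{\rm up}$ at the agent's last download. Then
$$\hat\theta-\theta^*=A^{-1}\big((S_0-\theta^*)/M+S\big).$$
Since $A\succeq V_0/M$, Lemmas 2.1 and 2.2 give
$$\|\hat\theta-\theta^*\|_A\le\frac{\|S_0\|_{V_0^{-1}}+1}{\sqrt M}+\gamma=O\big(\sqrt{d\ell/M}+\sqrt{k\ell}\big).$$
Take $\beta$ to be this bound, and let $w_t=\|x_t\|_{A^{-1}}$. Round $t$ increases the $\Phi$ of its block by exactly $\log(1+w_t^2)$. Therefore
$$\sum_t\log(1+w_t^2)\le2MD+Mk\le4MD.$$
At most $8MD$ rounds have $w_t>1$, and the remaining rounds satisfy $\sum w_t^2\le8MD$. The regret is at most
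$$16MD+2\beta\sqrt{8MDT}=O\big(Md\ell+d\ell\sqrt T+d\ell^{3/2}M\sqrt{T/C}\big).$$
The first term is dominated because $T\ge M^2$. ∎

## 3 Oblivious Adversaries and Randomized Protocols

In this section we prove Theorems 1.5 and 1.6.

### 3.1 A Common Template

> **Algorithm 2: Optimism with a leverage trigger**
>
> **Input.** A threshold $\alpha\le1/M$ and a radius $\beta\ge1$.
>
> **State.** Each agent holds her last download $(V_0,\theta_0)$, initially $(I,0)$.
>
> **When active, an agent does the following.**
> 1. Play a maximizer $x_t$ of $\langle\theta_0,x\rangle+\beta\|x\|_{V_0^{-1}}$. The *leverage* of the round is $\tau_t=\|x_t\|^2_{V_0^{-1}}$.
> 2. If the pending block has total leverage above $\alpha$, make a *forced* contact. Other contacts are also allowed.
>
> In a contact, the server returns $V$ and an estimate of $\theta^*$.

**Lemma 3.1.** *We have $\sum_t\min\{\tau_t,1/M\}\le12D$, and there are at most $12D/\alpha$ forced contacts. If $\|\theta_0-\theta^*\|_{V_0}\le\beta$ for all downloads, the regret is at most $24MD+2\beta\sqrt{12DT}$.*

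*Proof.* Between rounds, a pending block has $\operatorname{tr}(V_0^{-1}P)\le\alpha$. Hence $\Phi\le1$ and $V_0+MP\preceq2V_0$. So round $t$ increases $\Phi$ by at least
$$\log(1+M\tau_t/2)\ge\tfrac14\min\{M\tau_t,1\}.$$
By Lemma 1.12 these increases total at most $2MD+M\le3MD$, which gives the first claim. A block ending in a forced contact contributes at least $\alpha$ to $\sum_t\min\{\tau_t,1/M\}$, which gives the second.

At most $12MD$ rounds have $\tau_t>1/M$. For the other rounds, apply optimism and Cauchy–Schwarz. ∎

*Proof of Theorem 1.5.* Take $\alpha=1/M$, make only forced contacts, and let the server return $V^{-1}\sum r_sx_s$, summed over uploaded rounds. There are at most $12MD$ contacts.

The schedule and action sets are fixed. So all actions of a block, and the round in which it is uploaded, are determined when the block begins. For fixed $t$, the vectors
$$z_s=x_s\cdot\mathbf 1[\text{round $s$ is uploaded by the end of round $t$}]$$
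are therefore predictable. By Fact 1.10 and a union bound over $t$, the radius $\beta=\sqrt{D+4\ell}+1$ is valid with probability $1-1/T$. Now apply Lemma 3.1. ∎

### 3.2 Details of Our Randomized Algorithm

Let $c_1$ be the absolute constant of Lemma 3.2 below. Let $c_0$ be a sufficiently large absolute constant, and assume $\alpha\le1/(c_0M\ell^2)$.

Call round $s$ *large* if $\tau_s>\alpha$, and *small* otherwise. Large rounds are uploaded at once. Rounds with $x_s=0$ contribute nothing and are ignored. A *scale* is a power of two $q\in[1,T]$. There are at most $2\ell$ scales, and each has the parameters
$$a=c_0\ell^{5/2}q,\qquad\rho=a/\sqrt{32\ell},\qquad\psi(y)=\operatorname{sign}(y)\,\mathbf 1[|y|\ge a/2].$$
For $v\in\mathbb R^d$ and a standard Gaussian $g$, define
$$y_s(v)=\frac{\langle v,x_s\rangle}{\sqrt{\tau_s}},\qquad\bar h_s(v)=\sqrt{\tau_s}\;\mathbb E\,\psi(y_s(v)+\rho g),\qquad n(v)=\frac{\|v\|_V^2}{a^2}.$$

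> **Algorithm 3: Randomly sampled windows**
>
> **Agents.** Run Algorithm 2. In addition, do the following for each scale $q$.
> 1. Cut the agent's small rounds into consecutive *windows*. A window $w$ *closes* as soon as its total leverage $\tau_w$ exceeds $\alpha/q^2$. Thus $\tau_w\le2\alpha$.
> 2. After seeing the last reward of $w$, toss a coin $\xi_w\in\{0,1\}$ with mean $f_w=\tau_w/(2\alpha)$.
> 3. If $\xi_w=1$, contact the server.
>
> Every contact uploads the agent's complete record.
>
> **Server.** Let $W=I+\sum_{s\text{ large}}x_sx_s^\top$. For each scale, define
> $$Z(\theta,v)=\sum_{w\text{ closed}}\frac{\xi_w}{f_w}\sum_{s\in w}\bar h_s(v)\big(\langle\theta,x_s\rangle-r_s\big),\qquad\Gamma(v)=c_1\Big(q\ell^{3/2}n(v)+\frac{M\sqrt{\alpha\ell}}q\Big).$$
> Call $\theta$ *consistent* if $\|\theta\|_2\le1$ and both tests below hold.
> - (A) $\big\|\sum_{s\text{ large}}(\langle\theta,x_s\rangle-r_s)x_s\big\|^2_{W^{-1}}\le D+2\ell$.
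> - (B) $|Z(\theta,v)|\le\Gamma(v)$ for every scale and every $v$ with $n(v)\ge1$.
>
> Return the consistent $\theta$ of least Euclidean norm, or $0$ if there is none.

Every window with $\xi_w=1$ has been uploaded, so the server has the data for these tests. The consistent vectors form a compact convex set.

### 3.3 Uniform Concentration of the Tests

Let $\Lambda(v)$ be the total leverage of the small rounds so far with $|y_s(v)|\ge a$.

**Lemma 3.2.** *There is an absolute constant $c_1$, independent of $c_0$, for which the following holds with probability at least $1-1/T$. At the end of every round, for every scale and every $v$ with $n=n(v)\ge1$:*

1. $|Z(\theta^*,v)|\le\Gamma(v)$.
2. $Z(\theta^*+v,v)-Z(\theta^*,v)\ge a\Lambda(v)/16-c_1a\alpha M\ell n$.

*Proof.* Fix a time and a scale.

**A perturbed history.** For the analysis only, let $\zeta=(\zeta_0,\zeta_1,\dots,\zeta_T)\in\mathbb R^d\times\mathbb R^T$ have independent $N(0,\rho^2)$ coordinates, independent of the execution. Call its law $\pi_0$. For a small round $s$, write the acting agent's matrix as $V_0=I+\sum_{j\in U_s}x_jx_j^\top$, where $U_s$ is the set of rounds uploaded by the time of her last download. Put
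$$z_s=x_s^\top V_0^{-1}\Big(\zeta_0+\sum_{j\in U_s}\zeta_jx_j\Big),\qquad h_s=\sqrt{\tau_s}\,\psi(z_s/\sqrt{\tau_s}).$$
For each fixed $\zeta$, the weight $h_s$ is predictable and $h_s^2\le\tau_s$.

Given the execution and $v$, obtain $\pi_v$ from $\pi_0$ by shifting $\zeta_0$ by $v$, and shifting $\zeta_j$ by $\langle v,x_j\rangle$ for every uploaded round $j$. Under $\pi_v$, every $z_s$ has law $N(\langle v,x_s\rangle,\rho^2\tau_s)$. Hence
$$\mathbb E_{\pi_v}h_s=\bar h_s(v),\qquad\mathrm{KL}(\pi_v\|\pi_0)=\frac{\|v\|_V^2}{2\rho^2}=16\ell n.$$

Call a function $G$ of $\zeta$ and the execution *tame* if $\mathbb E\,e^G\le2$ for every fixed $\zeta$. By Fubini's theorem and Markov's inequality, a tame $G$ satisfies $\mathbb E_{\pi_0}e^G\le2/\delta$ with probability $1-\delta$. We will use six tame functions for each time and scale, each bounded in $\zeta$. Take $\delta=1/(12\ell T^2)$. By Fact 1.11, with probability $1-1/T$ all of them satisfy
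$$\mathbb E_{\pi_v}G=O(\ell n)\qquad\text{for every $v$ with }n\ge1.\tag{3.1}$$

**Six tame functions.** For each window $w$, closed or open, put
$$Y_w=\sum_{s\in w}h_s\eta_s,\qquad\nu_w=\sum_{s\in w}h_s^2.$$
Let $L=\sum_w\nu_w$ and $\nu_0=\alpha/(q^2T)$. Define
$$e_w=\Big(\frac{Y_w^2}{\nu_0+\nu_w}-5\ell\Big)_+ .$$
Let $Y_w'$ be $Y_w$ clipped to absolute value at most $\sqrt{5\ell(\nu_0+\nu_w)}$. Since $y-\kappa\le(y^2-\kappa^2)/(2\kappa)$ for $y\ge\kappa>0$,
$$|Y_w-Y_w'|\le e_w\sqrt{\nu_0+\nu_w}.\tag{3.2}$$
A closed window has $\nu_0,\nu_w\le\tau_w$ and $\tau_w>\alpha/q^2$. Therefore
$$1/f_w\le2q^2,\qquad\sqrt{\nu_0+\nu_w}\,/f_w\le3q.\tag{3.3}$$
An open window has $\sqrt{\nu_0+\nu_w}\le\sqrt{2\alpha}/q$. We claim that the following are tame:
$$G_1^\pm=\pm\sum_wY_w-\frac L2,\qquad G_2=\frac12\sum_we_w,$$
$$G_3^\pm=\sum_{w\text{ closed}}\Big(\pm\frac{(\xi_w/f_w-1)Y_w'}{3q\sqrt{5\ell}}-\nu_0-\nu_w\Big),\qquad G_4=\sum_{w\text{ closed}}\Big(\frac{\nu_w}{4\alpha}-\frac{\xi_w\nu_w}{\tau_w}\Big).$$

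For $G_1^\pm$, this is the sub-Gaussian assumption.

For $G_2$, draw independent multipliers $\lambda_1,\dots,\lambda_T$. Each is $N(0,1/\nu_0)$ with probability $\frac1{2T}$ and zero otherwise. Give each window the multiplier $\lambda_w$ indexed by its first round. The product $\prod_w\exp(\lambda_wY_w-\lambda_w^2\nu_w/2)$ has expectation at most one. Averaging over the multipliers turns the factor of $w$ into
$$1-\frac1{2T}+\frac1{2T}\sqrt{\frac{\nu_0}{\nu_0+\nu_w}}\exp\Big(\frac{Y_w^2}{2(\nu_0+\nu_w)}\Big)\ \ge\ \Big(1-\frac1{2T}\Big)e^{e_w/2}.$$
Here we used $1+\nu_w/\nu_0\le(2T)^3$ and $\ell\ge\log(2T)$. There are at most $T$ windows, so $\mathbb E\,e^{G_2}\le2$.

For $G_3^\pm$, condition on everything before the coin $\xi_w$. By (3.3), the fraction has mean zero, absolute value at most one, and variance at most $\nu_0+\nu_w$. Now use $e^y\le1+y+y^2$ for $|y|\le1$.

For $G_4$, the variable $\xi_w\nu_w/\tau_w$ lies in $[0,1]$ and has conditional mean $\nu_w/(2\alpha)$. Now use $e^{-y}\le1-y/2$ on $[0,1]$.

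**The size of $L$.** Let $p_s=\Pr[|y_s(v)+\rho g|\ge a/2]$, so that $\mathbb E_{\pi_v}h_s^2=\tau_sp_s$. If $|y_s(v)|<a/4$, then $p_s\le2e^{-\ell}$.

Every round has $\langle v,x_s\rangle^2\le\tau_s\|v\|_V^2$, and the pending rounds have total leverage at most $M\alpha\le1$. So the sum of $\langle v,x_s\rangle^2$ over all rounds so far is at most $2\|v\|_V^2$. It follows that
$$\mathbb E_{\pi_v}L\le\frac{16}{a^2}\cdot2\|v\|_V^2+2e^{-\ell}T\alpha\le33n.\tag{3.4}$$

**Proof of part 1.** We have $Z(\theta^*,v)=-\mathbb E_{\pi_v}N$, where
$$N=\sum_{w\text{ closed}}\frac{\xi_w}{f_w}Y_w=\sum_{w\text{ closed}}\Big(\frac{\xi_w}{f_w}-1\Big)Y_w+\sum_wY_w-\sum_{w\text{ open}}Y_w.$$
Replace $Y_w$ by $Y_w'$ in the first and third sums on the right. By (3.2) and (3.3), this changes the total by at most $3q\sum_we_w=6qG_2$. There are at most $M$ open windows, and $\sum_w\nu_0\le1$. Hence
$$\pm N\le3q\sqrt{5\ell}\,(G_3^\pm+L+1)+\big(G_1^\pm+L/2\big)+\frac{M\sqrt{10\alpha\ell}}q+6qG_2.$$
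Take expectations under $\pi_v$ and apply (3.1) and (3.4).

**Proof of part 2.** For every small round,
$$\bar h_s(v)\langle v,x_s\rangle\ge\frac a4\,\tau_s\,(p_s-2e^{-\ell}).$$
Indeed, the left side is nonnegative by symmetry, which settles the case $|y_s(v)|<a/4$. In the other case, $\psi(y_s(v)+\rho g)$ has the opposite sign to $y_s(v)$ with probability at most $e^{-\ell}$.

Sum this inequality with weights $\xi_w/f_w$. Since $\tau_w/f_w=2\alpha$ and $2Te^{-\ell}\le1$,
$$Z(\theta^*+v,v)-Z(\theta^*,v)\ge\frac a4\Big(\mathbb E_{\pi_v}\sum_{w\text{ closed}}\frac{\xi_w\nu_w}{f_w}-2\alpha\Big).$$
The sum on the right equals $\frac12\sum_{w\text{ closed}}\nu_w-2\alpha G_4$, which is at least $\frac12(L-M\alpha)-2\alpha G_4$. Finally, $p_s\ge1/2$ whenever $|y_s(v)|\ge a$, so $\mathbb E_{\pi_v}L\ge\Lambda(v)/2$. Applying (3.1) to $G_4$ completes the proof. ∎

### 3.4 Proof of Main Result on Randomized Protocols

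**Lemma 3.3 (Confidence Radius).** *With probability at least $1-2/T$, at every contact $\theta^*$ is consistent, and every consistent $\theta$ satisfies*
$$\|\theta-\theta^*\|_V^2=O\big(d\ell^6+\ell^4M\sqrt\alpha\big).$$

*Proof.* Being large is predictable. So by Fact 1.10, $\theta^*$ passes test (A) at all times with probability $1-1/T$. It passes test (B) by Lemma 3.2.

Let $\theta$ be consistent, and put $v=\theta-\theta^*$. Test (A) for both vectors gives $\|(W-I)v\|_{W^{-1}}\le2\sqrt{D+2\ell}$. Since $\|v\|_2\le2$, it follows that $\|v\|_W^2=O(d\ell)$.

Now fix a scale. If $n(v)<1$, then $\Lambda(v)=0$, because $|y_s(v)|\le\|v\|_V$. Otherwise, test (B) for both vectors and part 2 of Lemma 3.2 give
$$a\Lambda(v)/16\le2\Gamma(v)+c_1a\alpha M\ell\,n(v).$$
Multiply by $16a$, and use $a/q=c_0\ell^{5/2}$ and $\alpha M\ell\le1/(c_0\ell)$. In both cases we obtain
$$a^2\Lambda(v)\le\frac{48c_1}{c_0\ell}\|v\|_V^2+32c_0c_1\ell^3M\sqrt\alpha.\tag{3.5}$$

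Every small round has $|y_s(v)|\le\|v\|_V\le2\sqrt{1+T}$. So either $|y_s(v)|<c_0\ell^{5/2}$, or $a\le|y_s(v)|<2a$ for some scale. The small rounds have total leverage at most $12D$ by Lemma 3.1. Therefore
$$\|v\|_V^2\le\|v\|_W^2+\sum_{s\text{ small}}\tau_sy_s(v)^2\le O(d\ell)+12c_0^2\ell^5D+\sum_{\text{scales}}4a^2\Lambda(v).$$
Take $c_0\ge768c_1$. By (3.5), the last sum is then at most $\frac12\|v\|_V^2+O(\ell^4M\sqrt\alpha)$. Rearranging proves the lemma. ∎

*Proof of Theorem 1.6.* **Communication.** There are at most $12D/\alpha$ forced contacts. Each scale causes at most $\mathbb E\sum_wf_w\le6D/\alpha$ further contacts in expectation. The total is at most $24d\ell^2/\alpha$. We set $\alpha=24d\ell^2/C$, which is admissible for $C\ge24c_0Md\ell^4$.

**Regret.** By Lemma 3.3 we may take $\beta^2=\tilde O(d+M\sqrt{d/C})$. Lemma 3.1 then bounds the regret by $\tilde O(Md+\beta\sqrt{dT})$, as claimed. ∎

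## 4 Lower Bounds

In this section, rewards lie in $\{\pm1\}$ and have mean $\langle\theta^*,x_t\rangle$. The noise is $1$-sub-Gaussian by Hoeffding's lemma. We draw $\theta^*$ at random and bound the average regret. We use the chain rule for KL divergence and Pinsker's inequality, $\mathrm{TV}^2\le\mathrm{KL}/2$.

### 4.1 Proof of Theorem 1.7

We place the standard hypercube instance [LS20, Chapter 24] on fresh coordinates in each of several phases. Let $C\le Md/8$, and set
$$J=\max\{1,\lceil8C/M\rceil\}\le d,\qquad d'=\lfloor d/J\rfloor,\qquad m=\Big\lfloor\frac T{JM}\Big\rfloor,\qquad\varepsilon^2=\frac{d'}{64m}.$$

Choose $J$ disjoint groups of $d'$ coordinates. Let $\theta^*$ have independent uniform $\pm\varepsilon$ entries on these groups and be zero elsewhere. Then $\|\theta^*\|_2^2\le d^2M/(32T)\le1/4$.

There are $J$ phases. In each phase, every agent in turn receives a *slot* of $m$ consecutive rounds. The action set in phase $p$ is $\{\pm1/\sqrt{d'}\}^{d'}$, placed on group $p$. Each coordinate played with the wrong sign costs $2\varepsilon/\sqrt{d'}$.

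Fix a slot in phase $p$, and let $E$ be the event that it contains no contact. The agent's state at the start of the slot depends only on earlier phases, so it is independent of $\theta^*$ on group $p$. Fix a coordinate $j$ of this group. Condition on her state and on all other coordinates of $\theta^*$.

Let $\mathbb P_\pm$ be the law of her record in the slot, stopped at her first contact, when $\theta_j^*=\pm\varepsilon$. Flipping the sign changes each reward's mean by $2\varepsilon/\sqrt{d'}$. Two $\pm1$ variables with means $\mu,\mu'$ have KL divergence at most $(\mu-\mu')^2/(1-\mu'^2)$. Hence
$$\mathrm{KL}(\mathbb P_+\|\mathbb P_-)\le\frac{16m\varepsilon^2}{3d'}=\frac1{12},$$
and $\mathrm{TV}(\mathbb P_+,\mathbb P_-)\le1/4$. For each round $t$ of the slot,
$$\mathbb P_+[E,\ x_{t,j}<0]+\mathbb P_-[E,\ x_{t,j}>0]\ge\max_\pm\mathbb P_\pm[E]-\tfrac14.$$
So coordinate $j$ is wrong in round $t$ with probability at least $\frac12(\Pr[E]-\frac14)$.

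In expectation, at most $C\le JM/8$ of the $JM$ slots contain a contact. The expected regret is therefore at least
$$m\varepsilon\sqrt{d'}\cdot\tfrac58JM=\Omega\big(d\sqrt{MT/J}\big),$$
which is the second claim.

For the first claim, activate only one agent. She can simulate the server herself, so the case $M=1$, $C=0$ applies. ∎

### 4.2 Hiding Evidence from the Server

We now turn to Theorem 1.8. Let $m=\lfloor T/(dM)\rfloor\ge\max\{d,M\}$. Draw $\theta^*$ uniformly from $\{\pm\Delta\}^d$, where $\Delta\le\min\{1/3,1/\sqrt d\}$ will be chosen later.

There are $d$ phases, and in each one every agent in turn owns a slot of $m$ rounds. The action set in phase $p$ is $\{\pm e_p\}$. Whichever action is played, the observation $y_t=r_t\langle x_t,e_p\rangle\in\{\pm1\}$ has mean $\theta_p^*$. Its log-likelihood ratio between $+\Delta$ and $-\Delta$ is $\lambda y_t$, where
$$\lambda=\log\frac{1+\Delta}{1-\Delta}\in[2\Delta,3\Delta].$$
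The adversary's only move is to *suspend* the current agent, leaving the rest of her slot idle.

We cut each slot into *segments*, each ending at a *checkpoint*. The last round of a slot is a checkpoint. The other checkpoints depend on the type of protocol.

- For a randomized protocol, they are the rounds that contain a contact.
- For a deterministic protocol, they are the rounds in which at least one of the two possible rewards would lead to a contact. The adversary can recognize such a round before it starts.

The *outcome* of a segment is $\bot$ if the agent is suspended before completing it. Otherwise it is the segment's full record, including all coins.

A segment with outcome $\bot$ contains no contact, so it does not affect the server or the other agents. Consequently, the state of the server and the current agent at the start of a segment is determined by the state at the start of the phase and the earlier outcomes. Given this state, let $\mathbb Q_\pm$ be the law of the outcome when $\theta_p^*=\pm\Delta$.

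**Definition 4.1.** An adversary is *$(H,\kappa)$-hiding* if, for every segment and every starting state:

1. $\mathrm{KL}(\mathbb Q_+\|\mathbb Q_-)\le\kappa$ and $\mathrm{KL}(\mathbb Q_-\|\mathbb Q_+)\le\kappa$.
2. Under either sign, $\Pr[\bot]\le H+18\Delta^2\,\mathbb E[\text{number of rounds played in the segment}]/H$.

**Lemma 4.2 (Deterministic Protocols).** *Against a deterministic protocol, there is an adversary that is $(H,3\Delta^2)$-hiding for every $H>0$.*

*Proof.* Let $\sigma$ be the number of rounds before the checkpoint. It is a bounded stopping time. Let $\mathbb P_\pm$ be the law of $\omega=(y_1,\dots,y_\sigma)$.

The adversary lets these rounds be played. Under sign $\pm$, she then allows the checkpoint with probability $\min\{1,\mathbb P_\mp(\omega)/\mathbb P_\pm(\omega)\}$, and suspends the agent otherwise.

Under both signs, $\omega$ occurs and is allowed with probability $\min\{\mathbb P_+(\omega),\mathbb P_-(\omega)\}$. Only the checkpoint's own observation distinguishes $\mathbb Q_+$ from $\mathbb Q_-$. So both divergences are at most $\lambda\Delta\le3\Delta^2$.

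By Pinsker's inequality and the chain rule, under either sign,
$$\Pr[\bot]=\mathrm{TV}(\mathbb P_+,\mathbb P_-)\le\sqrt{\lambda\Delta\,\mathbb E\sigma/2}\le H+\Delta^2\,\mathbb E\sigma/H.\qquad∎$$

**Lemma 4.3 (Randomized Protocols).** *Let $H=h\lambda\le1/2$ for an integer $h\ge1$. Against any protocol, there is an $(H,8H^2)$-hiding adversary.*

*Proof.* Keep a counter $z$, initially zero, and add each observation of the segment to it. When it reaches $+h$ or $-h$, record an *up-move* or a *down-move* and reset it to zero. If the segment has not just ended, the adversary suspends the agent with probability $1-e^{-H}$ after each up-move when the sign is $+$, and after each down-move when the sign is $-$.

Consider a completed record whose observations sum to $\Sigma$. Suppose it has $U$ up-moves and $U'$ down-moves before its last round. Then $|\Sigma-h(U-U')|\le h$. The coins have the same law under both signs, so the likelihood ratio of the record is
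$$e^{\lambda\Sigma}\cdot e^{-HU}/e^{-HU'}\in[e^{-H},e^H].$$
In particular, the two probabilities of completing the segment are within a factor $e^H$.

The adversary equalizes them as follows. Under the sign with the larger completion probability, she suspends the agent at the start of the segment with the appropriate probability, which is at most $1-e^{-H}\le H$. Now $\mathbb Q_+(\bot)=\mathbb Q_-(\bot)$, and $|\log(d\mathbb Q_+/d\mathbb Q_-)|\le2H$ everywhere. The sum of the two divergences is
$$\int\log\frac{d\mathbb Q_+}{d\mathbb Q_-}\,(d\mathbb Q_+-d\mathbb Q_-)\le2H(e^{2H}-1)\le8H^2.$$

In each round played, the quantity $z^2+h^2\cdot(\text{number of moves})$ has expected increase $1+2\theta_p^*z\le1+H\le2$. So the expected number of moves is at most $2/h^2$ times the expected number of rounds played. Each move causes a suspension with probability at most $H$. Since $2H/h^2=2\lambda^2/H\le18\Delta^2/H$, the second condition follows. ∎

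### 4.3 From Hiding to Regret

**Lemma 4.4.** *Let $\bar N=M+3C/d$. Suppose the adversary is $(H,\kappa)$-hiding, with*
$$H\bar N\le M/8,\qquad144\Delta^2m\le H,\qquad\kappa\bar N\le1/8.$$
*Then the expected regret is at least $\Delta T/4$.*

*Proof.* All averages below are over $\theta^*$, the execution, and a uniformly random phase.

**Number of segments.** Each segment other than the last of its slot ends at a checkpoint before the slot's final round. For randomized protocols such a checkpoint contains a contact. For deterministic protocols it does so with conditional probability at least $(1-\Delta)/2\ge1/3$. So the average number of segments in a phase is at most $\bar N$.

**Number of suspensions.** By the second hiding condition, the average number of suspensions in a phase is at most
$$H\bar N+18\Delta^2Mm/H\le M/4.$$
Let $\mathcal L\le Mm$ be the total length of the completed segments in the phase. Its average is at least $\frac34Mm$.

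**Indistinguishability.** Condition on the state at the start of phase $p$, which is independent of $\theta_p^*$. Let $\mathbb P_\pm$ be the law of the phase's sequence of outcomes. By the chain rule in each direction and Pinsker's inequality,
$$\mathrm{TV}(\mathbb P_+,\mathbb P_-)^2\le\frac\kappa2\min_\pm\mathbb E_\pm[\text{number of segments}].$$
By Jensen's inequality, the average total variation distance is at most $\sqrt{\kappa\bar N/2}\le1/4$.

**Regret.** Let $\mathcal W_\pm$ be the number of rounds in completed segments whose action is wrong under sign $\pm$. These are functions of the outcomes, and $\mathcal W_++\mathcal W_-=\mathcal L$. A wrong action costs $2\Delta$. So the conditional expected regret of the phase is at least
$$\Delta(\mathbb E_+\mathcal W_++\mathbb E_-\mathcal W_-)\ge\Delta\int\mathcal L\,\min\{d\mathbb P_+,d\mathbb P_-\}\ge\Delta\Big(\frac{\mathbb E_+\mathcal L+\mathbb E_-\mathcal L}2-Mm\cdot\mathrm{TV}(\mathbb P_+,\mathbb P_-)\Big).$$
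This averages to at least $\Delta Mm/2$. Summing over the $d$ phases gives at least $\Delta T/4$. ∎

### 4.4 Proof of Theorem 1.8

**Deterministic protocols.** Take $H=M/(8\bar N)\le1/8$ and $\Delta^2=H/(144m)$. This $\Delta$ is admissible because $m\ge d$. Lemma 4.2 gives $\kappa\bar N=M/(384m)\le1/8$. By Lemma 4.4, the regret is at least
$$\frac{\Delta T}4=\Omega\Big(M\sqrt{dT/\bar N}\Big)=\Omega\Big(d\sqrt T\cdot\frac M{\sqrt{C+Md}}\Big).$$

**Randomized protocols.** If $\bar N>M^2$, the claim follows from the first part of Theorem 1.7. Otherwise take
$$H_0=\frac1{8\sqrt{\bar N}},\qquad\Delta^2=\frac{H_0}{288m}.$$
Again $\Delta$ is admissible. Since $m\ge M\ge\sqrt{\bar N}$, we have $\lambda^2\le H_0/(32m)\le H_0^2$. So some integer multiple $H$ of $\lambda$ lies in $[H_0/2,H_0]$.

With $\kappa=8H^2$ from Lemma 4.3, all three conditions of Lemma 4.4 hold. The regret is at least
$$\frac{\Delta T}4=\Omega\big(\sqrt{dMT}\,\bar N^{-1/4}\big)=\Omega\Big(d\sqrt T\cdot\Big(\frac{M^2}{d(C+Md)}\Big)^{1/4}\Big).\qquad∎$$

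### 4.5 Proof of Theorem 1.3

Theorem 1.4 with $C=M^2$ gives the deterministic upper bound, and it gives the other two when $M\le d$. When $M>d$, use Theorem 1.5, and use Theorem 1.6 with $C=c'Md\ell^4+M^2/d$.

For the lower bounds, suppose the regret is at most $Kd\sqrt T$. If $C\le Md/8$, Theorem 1.7 and $K\le c\sqrt M$ give $C=\Omega(M^2/K^2)$, which implies all three claims.

If $C>Md/8$, then $C=\Omega(M\min\{M,d\})$ and $C+Md\le9C$. Theorem 1.8 now gives $C=\Omega(M^2/(K^4d))$ against adaptive adversaries, and $C=\Omega(M^2/K^2)$ if the protocol is deterministic. ∎

## 5 Conclusion and Future Directions

We have determined, up to logarithmic factors, the number of contacts needed for near-optimal regret in asynchronous federated linear bandits. We mention three remaining questions.

**Efficiency.** The protocols for Theorems 1.4 and 1.5 need only $O(d^2)$ numbers per contact. Algorithm 3 uploads raw records, and its server solves a convex feasibility problem with infinitely many constraints. We do not know whether its guarantee is attainable in polynomial time with short messages.

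**Logarithmic factors and short horizons.** When $M\gg d$, the functions $R$ and $R_{\rm obl}$ drop by a polynomial factor between $C=Md/8$ and $C=O(Md\ell^4)$. We have not located this transition more precisely, nor treated horizons below $d^2M^2$.

**Reinforcement learning.** The factor $dM^2$ also appears for linear Markov decision processes [MHWG23]. It would be interesting to know whether discounted server data and sampled windows give the optimal number of contacts there.
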